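\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{remark}[definition]{Remark}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\psl}{\mathfrak{psl}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\spp}{\mathfrak{sp}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\spo}{\mathfrak{spo}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
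\DeclareMathOperator{\str}{str}

\begin{document}
\title{W-algebras with extended supersymmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\g$ be a simple basic Lie superalgebra and $F$ an even nilpotent element. We find all pairs $(\g,F)$ for which $W^k(\g,F)$ is a conformal extension of a superconformal algebra, linear or nonlinear, with $N\geq 3$ supercurrents. Proper extensions exist exactly for $N=3,4,6,8$. In particular, $\psl(2m|2m)$ gives an infinite family of SUSY W-algebras which are small $N=4$ but not big $N=4$ vertex operator algebras, contrary to an expectation of Linshaw, Song and Suh. We also obtain further big $N=4$ families, an example from $G(3)$, and an infinite $N=6$ family. In the last part, we interpolate the infinite series by freely generated $2$-parameter vertex algebras, among them a small $N=4$ and an $N=6$ $\cW_\infty$-algebra.
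\end{abstract}
\maketitle

\section{Introduction}

A vertex operator algebra (VOA) has extended supersymmetry if its conformal vector lies in a superconformal algebra with several odd fields of weight $\frac32$, called supercurrents. The classical examples are the $N=2$, $N=3$, and small and big $N=4$ algebras. Knizhnik and Bershadsky \cite{Kn,Be} found that the number $N$ of supercurrents can be arbitrary if their OPEs may be quadratic in the currents, and such algebras were classified by Fradkin and Linetsky \cite{FL}. For $N\geq3$, they are the minimal W-algebras $W^\ell(\s):=W^\ell(\s,F_{\min})$ of the Lie superalgebras in Table \ref{t1} \cite{IMP,KW04}. The linear $N=3$ and big $N=4$ algebras are recovered from $\spo(2|3)$ and $D(2,1;\alpha)$ by adjoining free fields \cite{GS}. The problem of classifying larger W-algebras that contain one of these algebras was already pointed out in \cite{IMP}.

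\begin{table}[h]
\centering
\begin{tabular}{||c|c|c|c|c||}
\hline
$\s$ & $N$ & currents $\rr$ & supercurrents $T$ & stabilizer $\rr_t$\\ \hline\hline
$\psl(2|2)$ & $4$ & $\sll_2$ & $\CC^2\oplus\CC^2$ & $0$\\
$D(2,1;\alpha)$ & $4$ & $\sll_2\oplus\sll_2$ & $\CC^2\otimes\CC^2$ & $\sll_2$\\
$\spo(2|N)$, $N\geq3$, $N\neq4$ & $N$ & $\so_N$ & $\CC^N$ & $\so_{N-1}$\\
$\sll(2|p)$, $p\geq3$ & $2p$ & $\gl_p$ & $\CC^p\oplus(\CC^p)^*$ & $\gl_{p-1}$\\
$\osp(4|2p)$, $p\geq2$ & $4p$ & $\sll_2\oplus\spp_{2p}$ & $\CC^2\otimes\CC^{2p}$ & $\sll_2\oplus\spp_{2p-2}$\\
$G(3)$ & $7$ & $G_2$ & $\CC^7$ & $\sll_3$\\
$F(4)$ & $8$ & $\so_7$ & $\CC^8$ & $G_2$\\ \hline
\end{tabular}
\vskip2mm
\caption{Superconformal algebras with $N\geq3$}\label{t1}
\end{table}

The case $N=1$ was explained by Linshaw, Song and Suh \cite{LSS}, following a proposal of Madsen and Ragoucy \cite{MR}. If $f$ is an odd nilpotent in an $\osp(1|2)$ subalgebra and $[f,f]=-2F$, they proved that at noncritical levels
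\begin{equation}\label{LSS}
W^k_{N=1}(\g,f)\simeq W^k(\g,F)\otimes\mathcal F(\g^f_0),
\end{equation}
where $W^k_{N=1}(\g,f)$ is the SUSY W-algebra of \cite{MRS} and $\mathcal F(\g_0^f)$ is generated by free fields of weight $\frac12$. They then turned to $N=3,4$. They gave orthosymplectic families of big $N=4$ VOAs and predicted a $2$-parameter VOA behind them. They also suggested that, apart from the superconformal algebra itself, no SUSY W-algebra is small $N=4$ without being big $N=4$.

In the first part of this paper, we solve the classification problem for all $N\geq 3$. Let $R_d$ be the irreducible $\osp(1|2)$-module of dimension $2d+1$ whose zero weight space is even. A sum $V$ of such modules determines a nilpotent $F$ in $\sll(V)$, $\psl(V)$ or $\osp(V)$, and each summand $R_d$ contributes Jordan blocks of sizes $d+1$ and $d$. In Table \ref{t2}, all multiplicity spaces are even, except for the odd symplectic plane in row (4). \emph{In the orthosymplectic rows, one may add an even line $R_0$ to $V$ if $V$ has no summand $R_0$.}

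\begin{table}[h]
\centering
\begin{tabular}{||c|c|c|c|c|c||}
\hline
 & $\s$ & $N$ & $\g$ & $V$ & \\ \hline\hline
(1) & $\spo(2|3)$ & $3$ & $\osp(V)$ & $R_{m+1}\oplus2R_m\oplus R_{m-1}$ & $m\geq1$\\ \hline
(2) & $\psl(2|2)$ & $4$ & $\psl(2m|2m)$ & $R_m\oplus R_{m-1}$ & $m\geq2$\\ \hline
(3) & $D(2,1;\alpha)$ & $4$ & $\sll(2m+2|2m)$ & $2R_m$ & $m\geq1$\\
(4) & & & $\osp(V)$ & $2R_m$ & $m\geq1$\\
(5) & & & $\osp(V)$ & $3R_m\oplus R_{m-1}$ & $m\geq1$\\
(6) & & & $\osp(V)$ & $R_m\oplus3R_{m-1}$ & $m\geq2$\\
(7) & & & $G(3)$ & $F$ a short root vector of $G_2$ & \\ \hline
(8) & $\sll(2|3)$ & $6$ & $\psl(4m+2|4m+2)$ & $R_{m+1}\oplus2R_m\oplus R_{m-1}$ & $m\geq1$\\ \hline
(9) & $\osp(4|4)$ & $8$ & $\psl(4|4)$ & $2R_1\oplus2R_0$ & \\ \hline
\end{tabular}
\vskip2mm
\caption{W-algebras with extended supersymmetry}\label{t2}
\end{table}

\begin{theorem}\label{main}
Let $\g$ be a simple basic Lie superalgebra, $F\neq0$ an even nilpotent, and $\s$ an entry of Table \ref{t1}, where $\alpha$ is allowed to vary. The following are equivalent.
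\begin{enumerate}[(i)]
\item For some noncritical $k$ and $\ell$, there is a homomorphism $W^\ell(\s)\to W^k(\g,F)$ which preserves the standard conformal vectors.
\item For every noncritical $k$, with at most two exceptions if $\s=D(2,1;\alpha)$, there is such an embedding for a suitable noncritical $\ell$.
\item Either $(\g,F)=(\s,F_{\min})$, or $(\s,\g,F)$ appears in Table \ref{t2}.
\end{enumerate}
\end{theorem}

Row (4) consists of examples from \cite[Section 7.2]{LSS}, and row (3) corresponds to the large $N=4$ higher spin algebra of Gaberdiel and Gopakumar \cite{GG}. Related higher spin algebras were studied in \cite{Fe,EGR}. We have not found rows (2) and (5)--(9) in the literature. The theorem has the following consequences.
\begin{enumerate}
\item For every $m$, row (2) is a SUSY W-algebra which is a small $N=4$ VOA, and which is not a big $N=4$ or $N=3$ VOA for any conformal vector (Corollary \ref{small}).
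\item Row (8) extends the $U(3)$ Knizhnik--Bershadsky algebra by fields of arbitrarily high weight. The search for extensions of this kind is listed as an open problem in \cite{Ahn}.
\item The superconformal algebras with $N\geq5$ have no proper conformal extensions among W-algebras other than rows (8) and (9).
\end{enumerate}
The proof rests on one identity: the square of a supercurrent $G$ is $L-L_\fa$, where $L_\fa$ is the Sugawara vector of the currents commuting with $G$. For minimal $F$, this underlies \cite[Section 5]{LSS}. It turns the existence of extended supersymmetry into a condition on $(\g,F)$ which does not involve $k$.

In the second part, we construct universal objects. The model is the algebra $\cW_\infty$ of \cite{Lin} and its recent $N=2$ analogue \cite{CKLSS}, where such objects are conjectured to exist for W-superalgebras of classical type in general. By a \emph{series}, we mean an infinite row of Table \ref{t2} without the extra line, with the parity of $m$ fixed in the orthosymplectic rows.

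\begin{theorem}[Theorem \ref{thm:univ}]\label{main2}
For each series, there is a freely generated $2$-parameter VOA which is a conformal extension of $W^\ell(\s)$, and which has all but finitely many members of the series as $1$-parameter quotients. In particular, there are a small $N=4$ VOA and an $N=6$ VOA, each with two parameters, of types
\[
W\Big(1^4,2^8,3^8,\dots;\big(\tfrac32\big)^8,\big(\tfrac52\big)^8,\dots\Big),\qquad
W\Big(1^{18},2^{32},3^{32},\dots;\big(\tfrac32\big)^{30},\big(\tfrac52\big)^{32},\big(\tfrac72\big)^{32},\dots\Big).
\]
\end{theorem}

The idea of a small $N=4$ $\cW_\infty$-algebra comes from physics, where it was analysed through OPEs of low weight by Ahn, Gaberdiel and Kim \cite{AGK}. The same was done for row (3) in \cite{BCG}. Theorem \ref{main2} gives existence in all weights and identifies infinitely many truncations as W-algebras.

Two limitations should be stated. First, Theorem \ref{main} concerns the standard conformal vector of $W^k(\g,F)$. It does not classify the structures that appear only after changing this vector or adjoining further free fields. Second, we prove no uniqueness in Theorem \ref{main2}. After adjoining free fields, the two series in row (4) give two algebras of the type predicted for $\cW^{N=4}_\infty$ in \cite{LSS}. We do not show that they coincide, or that the cosets considered there are quotients of them.

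\section{W-superalgebras and supercurrents}

\subsection{W-superalgebras}
Let $\g$ be a simple basic Lie superalgebra with a nondegenerate invariant form $(\ |\ )$. Let $2h^\vee$ be the eigenvalue of the Casimir element on $\g$, and assume throughout that $\kappa:=k+h^\vee\neq0$. Complete $F$ to an $\sll_2$-triple $(E,2x,F)$ and write $\g=\bigoplus_j\g_j$ for the eigenspaces of $\ad x$. Superscripts on subspaces of $\g$ denote centralizers. We do not assume that $(E|F)\neq0$. For classical $\g$, the form is the supertrace, halved for $\osp(V)$, with the sign chosen so that the longest Jordan block counts positively.

By \cite{KW04,DK06}, $W=W^k(\g,F)$ is a subalgebra of the tensor product of an affine vertex algebra with currents $J_a$, $a\in\g_{\leq0}$, and the neutral fermions. It is freely generated by elements $J_a+\cdots$ of weight $1-j$, where $a$ runs over a basis of $\g^F_j$. In particular, $W_0=\CC$ and $W_{1/2}=0$. For $A\in W_\Delta$ with $\Delta\geq1$, define the \emph{symbol} $\sigma(A)\in\g^F_{1-\Delta}$ by requiring that $J_{\sigma(A)}$ be the part of $A$ that consists of a single undifferentiated current. We use the following facts.
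\begin{enumerate}[(W1)]
\item The map $\sigma:W_\Delta\to\g^F_{1-\Delta}$ is onto. Its kernel is spanned by derivatives and normally ordered products of elements of positive weight, and $\sigma(A_{(0)}B)=[\sigma(A),\sigma(B)]$.
\item The elements $J^a\in W_1$ and $G^v\in W_{3/2}$ with symbols $a$ and $v$ are primary. They satisfy $[J^a{}_\lambda G^v]=G^{[a,v]}$ and $[J^a{}_\lambda J^b]=J^{[a,b]}+\lambda\beta(a,b)$, where
\begin{equation}\label{level}
\beta(a,b)=\kappa(a|b)-\tfrac12\str_{\g_0\oplus\g_{1/2}}(\ad a\,\ad b).
\end{equation}
\item The conformal vector has symbol $\sigma(L)=-F/\kappa$.
\end{enumerate}
For (W2) and (W3), see \cite{KRW,KW04} and \cite{KW22}. To see the last formula in (W1), give $J_a$ the degree $j$ for $a\in\g_j$, and give the fermions degree $0$. This is a grading of the ambient vertex algebra. The component of $A$ of the lowest possible degree is $J_{\sigma(A)}$, apart from a fermion bilinear when $\Delta=1$.

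\subsection{Sugawara vectors}
For a subspace $\mathfrak b\subset\g^F_0$, we identify $S^2\mathfrak b$ with the span of the supersymmetrized normally ordered products of its currents. A \emph{Sugawara vector} of a subalgebra $\fa\subset\g_0^F$ is an element $L_\fa\in S^2\fa$ such that $L-L_\fa$ commutes with $J^a$ for all $a\in\fa$.

\begin{lemma}\label{sug}
A Sugawara vector of $\fa$ is unique if it exists, and it does not lie in $S^2\mathfrak b$ for any proper subspace $\mathfrak b\subset\fa$.
\end{lemma}
\begin{proof}
The difference $Q\in S^2\fa$ of two Sugawara vectors commutes with the currents of $\fa$, hence with $L_\fa$. It also commutes with $L-L_\fa$. Thus $2Q=L_{(1)}Q=0$. Next, let $\mathfrak b$ be the smallest subspace with $L_\fa\in S^2\mathfrak b$. Since $L_\fa$ is $\fa$-invariant, $\mathfrak b$ is an ideal of $\fa$. Therefore $J^a=J^a_{(1)}L_\fa$ is a current of $\mathfrak b$ for every $a\in\fa$.
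\end{proof}

\subsection{Supercurrents}
Let $f\in\g^F_{-1/2}$ be odd with $[f,f]=-2F$. Then $f$, $[E,f]$ and the triple span a copy of $\osp(1|2)$, whose centralizer is $\fa=\g_0^f$. By complete reducibility, $(\ |\ )$ is nondegenerate on $\fa$, and
\begin{equation}\label{dec}
\g_0=\fa\oplus[f,\g_{1/2}],\qquad\text{with $\ad f$ injective on $\g_{1/2}$}.
\end{equation}
As $f$ is odd, \eqref{level} gives
\begin{equation}\label{shift}
\beta(a,b)=\kappa(a|b)-\tfrac12\str_\fa(\ad a\,\ad b),\qquad a,b\in\fa.
\end{equation}

\begin{proposition}\label{key}
For $G=\kappa^{-1/2}G^f$, the subalgebra $\fa=\g_0^f$ has a Sugawara vector, and $G_{(0)}G=2(L-L_\fa)$.
\end{proposition}
\begin{proof}
Put $P=G_{(0)}G$. By (W1) and (W3), $\sigma(P)=2\sigma(L)$. Hence $P=2(L-Q)+\partial J$ with $Q\in S^2\g_0^F$ and $J\in W_1$. Skew-symmetry gives $G_{(1)}G=0$, so $L_{(2)}P=G_{(1)}G=0$. Since $L_{(2)}$ kills $L$ and $Q$, while $L_{(2)}\partial J=2J$, we get $J=0$.

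The Jacobi identity gives $2G_{(0)}P=P_{(0)}G$, and skew-symmetry gives $P_{(0)}G\equiv-G_{(0)}P$ modulo $\partial W$. Thus $G_{(0)}P\in\partial W$, and so $G_{(0)}Q\in\partial W$. Modulo $\partial W$, the element $G_{(0)}Q$ is a nonzero multiple of the image of $(\ad f\otimes1)Q$ under the product map
\[
\g^F_{-1/2}\otimes\g_0^F\longrightarrow W_{5/2}/\partial W_{3/2}.
\]
This map is injective because $W$ is freely generated. Hence $Q\in S^2\fa$. Finally, the currents of $\fa$ commute with $G$, and therefore with $P=2(L-Q)$.
\end{proof}

\section{Superconformal structures}

\subsection{Minimal W-algebras}
Let $\s$ be in Table \ref{t1}. Its currents form the Lie algebra $\rr=\s_0^{F_{\min}}$, and its supercurrents form the faithful $\rr$-module $T=\s_{-1/2}$, which has no invariants. The equation $[t,t]=-2q(t)F_{\min}$ defines a nondegenerate quadratic form $q$ on $T$. We call $t$ a \emph{unit vector} if $q(t)=1$. The connected group of $\rr$ is transitive on unit vectors, so that $T=\CC t\oplus\rr t$. The stabilizer $\rr_t$ is given in Table \ref{t1}.

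\begin{definition}
A \emph{superconformal structure of type $\s$} on $W$ is a homomorphism $\rho$ from $\rr$ to the even part of $\g_0^F$, together with an equivariant linear map $t\mapsto G_t$ from $T$ to the odd part of $W_{3/2}$, such that
\begin{equation}\label{str}
G_t{}_{(0)}G_t=2(L-L_{\rho(\rr_t)})\qquad\text{for all unit vectors $t$}.
\end{equation}
\end{definition}

By Proposition \ref{key}, $W^\ell(\s)$ has such a structure. Hence a homomorphism as in Theorem \ref{main}(i) induces one on $W$. The converse is the next lemma, which is close to the uniqueness theorem of \cite{ACKL}.

\begin{lemma}\label{closure}
Suppose that $W$ has a superconformal structure of type $\s$, and that the form $\rho^*\beta$ on $\rr$ equals the level of the currents of $W^\ell(\s)$. Then $W^\ell(\s)$ embeds in $W$, preserving the conformal vectors.
\end{lemma}
\begin{proof}
Taking symbols in \eqref{str} gives $[\sigma(G_t),\sigma(G_t)]=-2q(t)F/\kappa$ for all $t$. Thus $t\mapsto G_t$ is injective, and then so is $\rho$. We drop $\rho$ from the notation.

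By Lemma \ref{sug}, the quadratic map $P(t)=G_t{}_{(0)}G_t$ from $T$ to $\CC L\oplus S^2\rr$ is determined by the level. Let $P(s,t)$ be its polarization. The commutator formula and skew-symmetry give, for $a\in\rr$,
\begin{gather*}
G_{at}{}_{(1)}G_t=J^a_{(1)}P(t),\qquad G_t{}_{(1)}G_t=0,\qquad G_{as}{}_{(2)}G_t=J^a_{(1)}(G_s{}_{(1)}G_t),\\
G_s{}_{(0)}G_t=P(s,t)+\tfrac12\partial(G_s{}_{(1)}G_t),\qquad L_{(3)}P(t)=\tfrac32\,G_t{}_{(2)}G_t .
\end{gather*}
We have $T=\CC t\oplus\rr t$ for unit $t$, and $T=\rr T$. So the first four identities express $[G_s{}_\lambda G_t]$ in terms of $L$ and the currents of $\rr$, with coefficients depending only on the level. The last identity then determines the central charge.

The same computation applies in $W^\ell(\s)$. Hence $J^a$, $G_t$, $L$ satisfy the $\lambda$-brackets of $W^\ell(\s)$, and they define a homomorphism because $W^\ell(\s)$ is freely generated \cite{DK05}. Their symbols are linearly independent, so they are part of a free generating set of $W$. The homomorphism is therefore injective.
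\end{proof}

\subsection{A criterion independent of the level}

\begin{definition}
An \emph{$\s$-datum} for $(\g,F)$ is an embedding $\rho$ of $\rr$ in the even part of $\g_0^F$, together with an equivariant linear map $t\mapsto f_t$ from $T$ to the odd part of $\g^F_{-1/2}$, such that for some unit vector $t$
\begin{equation}\label{datum}
[f_t,f_t]=-2F,\qquad \g_0^{f_t}=\rho(\rr_t).
\end{equation}
\end{definition}

\begin{theorem}\label{crit}
For any noncritical $k$, the algebra $W^k(\g,F)$ has a superconformal structure of type $\s$ if and only if $(\g,F)$ has an $\s$-datum.
\end{theorem}
\begin{proof}
Given a datum, \eqref{datum} holds for all unit vectors by transitivity. Then $G_t=\kappa^{-1/2}G^{f_t}$ satisfies \eqref{str} by Proposition \ref{key}.

Conversely, given a structure, put $f_t=\kappa^{1/2}\sigma(G_t)$. As in Lemma \ref{closure}, $\rho$ is injective and $[f_t,f_t]=-2F$ for unit $t$. Clearly $\rho(\rr_t)\subset\g_0^{f_t}$. By \eqref{str} and Proposition \ref{key}, these two algebras have the same Sugawara vector. They are equal by Lemma \ref{sug}.
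\end{proof}

\section{Classification}

In Sections \ref{s:cl}--\ref{s:ex}, we assume that $(\g,F)$ has an $\s$-datum and deduce condition (iii) of Theorem \ref{main}. This proves (i)$\Rightarrow$(iii). In Section \ref{s:exist}, we prove (iii)$\Rightarrow$(ii), and (ii)$\Rightarrow$(i) is trivial. We fix a unit vector $t$ and write $f=f_t$ and $\fa=\g_0^f=\rr_t$.

\subsection{Classical Lie superalgebras}\label{s:cl}
Let $\g$ be $\sll(V)$, $\psl(V)$ or $\osp(V)$. We refer to the first two as type A. For $\psl(V)$, we identify the even part with $\sll(V_{\bar0})\oplus\sll(V_{\bar1})$, so that $\rr$ and $\osp(1|2)$ act on $V$. Decompose $V$ under $\osp(1|2)$ and $\sll_2$:
\[
V=\bigoplus_{d\geq0}R_d\otimes M_d=\bigoplus_{j\geq1}\CC^j\otimes N_j,\qquad N_j=M_{j-1}\oplus M_j.
\]
Here $\CC^j$ has parity $j-1$. Each $N_j$ is an $\rr$-module, and the last equality is a decomposition of $\fa$-modules. For $\osp(V)$, the spaces $M_d$ and $N_j$ have nondegenerate supersymmetric forms, and the decomposition is orthogonal.

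Since $\fa$ is even, each $M_d$ is purely even or purely odd. Let $\mu_d=\dim M_d$, and let $b$ be the number of nonzero $\mu_d$. In the three cases $\sll(V)$, $\psl(V)$, $\osp(V)$, respectively, $\fa$ is isomorphic to
\begin{equation}\label{cent}
\bigoplus_d\sll(M_d)\oplus\CC^{b-1},\qquad\bigoplus_d\sll(M_d)\oplus\CC^{b-2},\qquad\bigoplus_d\osp(M_d).
\end{equation}
Let $n\geq1$ be the largest index with $M_n\neq0$, so that $N_{n+1}=M_n$. We shall use without comment that an irreducible $N_j$ has pure parity.

\begin{lemma}\label{link}
If $j\geq1$ and $M_j\neq0$, there is an $\rr$-homomorphism $T\otimes N_{j+1}\to N_j$ whose image contains $M_j$. In particular, if a semisimple ideal $\rr'$ of $\rr$ acts trivially on one of $N_j$, $N_{j+1}$, then the other contains an irreducible constituent of the $\rr'$-module $T$.
\end{lemma}
\begin{proof}
View $N_j$ as a space of lowest weight vectors for $\sll_2$. Send $s\otimes v$ to the component of $[E,f_s]v$ in $\CC^j\otimes N_j$, which lies in $N_j$ for weight reasons. For $s=t$, this identifies the two copies of $M_j$. The second statement follows because $T$ is self-dual.
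\end{proof}

\subsection{The cases $N\leq4$}

\subsubsection{$\s=\psl(2|2)$}
Here $\fa=0$, so all $\mu_d\leq1$. Some $N_m=M_{m-1}\oplus M_m$ must be a doublet of $\sll_2$. This is impossible for $\osp(V)$, where $N_m$ is an orthogonal plane, and for $\sll(V)$, where $b=1$. For $\psl(V)$, we have $b=2$ and $V=R_m\oplus R_{m-1}$. This is row (2), or $\s$ itself if $m=1$.

\subsubsection{$\s=\spo(2|3)$}
Here $\fa=\so_2$. In type A, all $\mu_d\leq1$. Then $N_{n+1}$ is trivial and $\dim N_n\leq2$, contradicting Lemma \ref{link}.

For $\osp(V)$, one $M_m$ is an orthogonal plane and all other $\mu_d\leq1$. The algebra $\fa$, and hence the simple algebra $\rr$, acts nontrivially on $N_j$ exactly for $j\in\{m,m+1\}$. These modules are orthogonal of dimension at most $3$, so they are triplets. Thus $\mu_{m+1}=1$, and $\mu_{m-1}=1$ if $m\geq1$. By Lemma \ref{link}, $M_j=0$ whenever $j\geq1$ and $|j-m|>1$. We obtain row (1), or $\s$ itself if $m=0$.

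\subsubsection{$\s=D(2,1;\alpha)$}
Here $\fa$ is the diagonal $\sll_2$. For $\sll(V)$, \eqref{cent} gives row (3). For $\psl(V)$, the nonzero multiplicities would be $2$ and $1$, and $\dim V$ would be odd.

For $\osp(V)$, one $M_m$ is symplectic of dimension $2$ or orthogonal of dimension $3$, and all other $\mu_d\leq1$. Since $\fa$ generates $\rr$ as an ideal, $N_j$ is trivial for $j\notin\{m,m+1\}$. Lemma \ref{link} now gives three statements:
\begin{itemize}
\item $M_j=0$ if $j\geq1$ and $|j-m|>1$;
\item $N_{m+1}\supset T$ if $\mu_{m+1}=1$;
\item $N_m\supset T$ if $\mu_{m-1}=1$ and $m\geq2$.
\end{itemize}
If $\mu_m=2$, no $N_j$ is large enough to contain $T$, and we get row (4).

Let $\mu_m=3$. If $m=0$, then $V=R_1\oplus3R_0$, which is the minimal nilpotent of $\spo(2|4)$, a member of the family $D(2,1;\alpha)$. Let $m\geq1$. Each of $N_m$, $N_{m+1}$ is either $T$, or a triplet of one ideal of $\rr$ with at most one trivial summand. The element $(-1,1)\in SL_2\times SL_2$ acts by $-1$ on $T$ and by $1$ on the other possibilities. By Lemma \ref{link}, exactly one of the two modules is $T$. This gives rows (5) and (6).

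\subsection{The cases $N\geq5$}
Let $\rr'$ be the largest simple ideal of $\rr$. By Table \ref{t1}, $\dim\rr'>\dim\fa$. The image of $\rr'$ in $\gl(N_{n+1})$ lies in $\sll(M_n)$ or $\osp(M_n)$, which is a summand of $\fa$. So $\rr'$ acts trivially on $M_n$, and $N_n$ contains a constituent of $T$.

\subsubsection{$\s=G(3)$ or $F(4)$}
If $\fa=\sll_3$, then \eqref{cent} gives $\dim N_n\leq4<7$. The case $\fa=G_2$ is incompatible with \eqref{cent}.

\subsubsection{$\s=\spo(2|N)$}
Since $\fa\subset\rr'$, we have $\mu_n=1$ and $\mu_{n-1}\geq N-1$. Comparing dimensions in \eqref{cent}, we find that $\g=\osp(V)$, that $M_{n-1}$ is orthogonal of dimension $N-1$, and that all other $\mu_d\leq1$. Thus $N_n=T$. If $n\geq2$, then $N_{n-1}$ has dimension at most $N$ and contains a nontrivial constituent of $T\otimes T$, which is impossible. So $n=1$, and $(\g,F)=(\s,F_{\min})$.

\subsubsection{$\s=\sll(2|p)$}
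For $\osp(V)$, the self-dual module $N_n$ would contain both $\CC^p$ and its dual. Then $\mu_{n-1}\geq2p-2$ and $\dim\fa\geq(p-1)(2p-3)>(p-1)^2$, a contradiction.

In type A, \eqref{cent} gives $\mu_{n-1}=p-1$, and all other $\mu_d\leq1$. It also gives $b=2$ for $\sll(V)$ and $b=3$ for $\psl(V)$. If $n=1$, we get $\s$ itself. If $n\geq2$, then $N_{n-1}$ has dimension at most $p$ and contains a nontrivial $\sll_p$-constituent of $T\otimes N_n$, where $N_n$ is $\CC^p$ or its dual. This forces $p=3$ and $\mu_{n-2}=1$, which is row (8).

\subsubsection{$\s=\osp(4|2p)$}
Here $\fa$ is semisimple, so every nonzero $M_d$ is irreducible, and $N_n$ has at most two $\fa$-constituents. The module $N_n$ contains $Y\otimes\CC^{2p}$ for an irreducible $\sll_2$-module $Y$. Over $\fa$, this is $(Y\otimes\CC^2)\oplus(Y\otimes\CC^{2p-2})$. Hence $Y$ is trivial, $M_n=\CC^2$, $M_{n-1}=\CC^{2p-2}$, and all other $\mu_d\leq1$.

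If $n\geq2$, then $N_{n-1}$ is a nontrivial $\spp_{2p}$-module of dimension less than $2p$, which is impossible. So $V=2R_1\oplus(2p-2)R_0$. For $\osp(V)$, this is $\s$ itself. In type A, \eqref{cent} requires $\sll_{2p-2}=\spp_{2p-2}$, so $p=2$ and we get row (9).

\subsection{Exceptional Lie superalgebras}\label{s:ex}
A datum requires that $\g_{1/2}\neq0$ and that the even part of $\g_0^F$ be nonabelian. For $D(2,1;\alpha)$, this forces $F$ to lie in one simple ideal of $\g_{\bar0}$, so it is a minimal nilpotent.

For $G(3)$ and $F(4)$, the even part is $\sll_2\oplus G_2$ or $\sll_2\oplus\so_7$, and the odd part is $\CC^2\otimes\CC^7$ or $\CC^2\otimes\CC^8$. Write $F=F'+F''$ with $F'\in\sll_2$. If $F''=0$, we have the minimal pair. In all these minimal cases, $\fa$ determines the type $\s$ by Table \ref{t1}.

Let $F''\neq0$. Then all simple ideals of $(\g_0^F)_{\bar0}$ are copies of $\sll_2$, so $N\leq4$. Hence $\dim\fa$ is $(0|0)$, $(1|0)$ or $(3|0)$, and the last value requires two such ideals. On the other hand, \eqref{dec} gives
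\[
\dim\fa=\big(\dim(\g_0)_{\bar0}-\dim(\g_{1/2})_{\bar1}\ \big|\ \dim(\g_0)_{\bar1}-\dim(\g_{1/2})_{\bar0}\big).
\]
The orbits meeting the two requirements above, and the values of the right-hand side, are as follows.
\[
\begin{array}{c|cc|cccc}
F'' & A_1 & \tilde A_1 & [2^2,1^3] & [3,1^4] & [3,2^2] & [5,1^2]\\ \hline
F'=0 & (3|2) & (3|0) & (6|2) & (6|0) & (4|0) & (4|0)\\
F'\neq0 & (2|0) & (3|2) & (4|{-2}) & & (3|0) &
\end{array}
\]
For $F'\neq0$ and $F''=[3,2^2]$, we have $(\g_0^F)_{\bar0}=\sll_2$, so this case is excluded. Only $F=F''=\tilde A_1$ in $G(3)$ remains, which is row (7).

\subsection{Existence}\label{s:exist}

\begin{proposition}\label{exist}
Every entry of Table \ref{t2} has an $\s$-datum.
\end{proposition}
\begin{proof}
In row (7), $(\g_0^F)_{\bar0}=\sll_2\oplus\sll_2$. The odd part of $\g_{-1/2}$ is $T=\CC^2\otimes\CC^2$, and it is killed by $\ad F$. Moreover, $(\g_{-1})_{\bar0}=\CC F$, and $(E|[u,v])=([E,u]|v)$ is nondegenerate on $T$. So there is $f\in T$ with $[f,f]=-2F$. Its centralizer in $\g_0$ has dimension $(3|0)$ by Section \ref{s:ex}, and hence equals the stabilizer of $f$ in $\rr$.

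In the other rows, $f$ is given by the $\osp(1|2)$-module $V$. An extra line changes neither $f$ nor $\g_0^f$, so we ignore it. We define $\rho$ by making the spaces $N_{n+1},N_n,\dots$ into the following $\rr$-modules, omitting a term with index $0$:
\[
\begin{array}{ll@{\qquad}ll}
(1) & 1,\ 3,\ 3,\ 1 & (6) & (1,1),\ (2,2),\ (3,1)\\
(2) & 1,\ 2,\ 1 & (8) & \Lambda^0\CC^3,\ \Lambda^1\CC^3,\ \Lambda^2\CC^3,\ \Lambda^3\CC^3\\
(3),(4) & (2,1),\ (1,2) & (9) & (2,1),\ (1,4)\\
(5) & (3,1),\ (2,2),\ (1,1). & &
\end{array}
\]
We choose the identifications to preserve the forms, and so that restriction to $\rr_t$ gives $N_j=M_{j-1}\oplus M_j$. In row (8), the center of $\gl_3$ has supertrace $-3(m+1)+6m-3(m-1)=0$. So $\rho(\rr)\subset\g_0^F$ in all rows, and $\rho(\rr_t)=\g_0^f$ by \eqref{cent}.

It remains to find an equivariant map $T\to\g^F_{-1/2}$ with $t\mapsto f$. By the Clebsch--Gordan rule,
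\[
\g^F_{-1/2}\subset\bigoplus_j\big(\Hom(N_j,N_{j+1})\oplus\Hom(N_{j+1},N_j)\big).
\]
Each component of $f$ is a multiple of the map which identifies the two copies of $M_j$ and kills the other summand. It suffices to treat each component separately, since the image of the resulting map is spanned by the orbit of $f$ and so lies in $\g^F_{-1/2}$.

In row (2), each $\Hom$ is a doublet, and every vector of a doublet is an equivariant image of $t$. In rows (3)--(6), (8) and (9), the $\rr_t$-invariants of each $\Hom$ form a line, and the $\Hom$ contains a constituent of $T$. So this line is spanned by an equivariant image of $t$. In row (1), the outer $\Hom$ spaces are triplets. For the middle ones, identify the copy of $M_m$ in $N_{m+1}$ with $t^\perp$ by an isometry. Identify the copy in $N_m$ with $t^\perp$ by the same isometry followed by the rotation $v\mapsto t\times v$. Both middle components of $f$ then become multiples of the cross product with $t$, as required.
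\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, \textup{(iii)}$\Rightarrow$\textup{(ii)}]
By Theorem \ref{crit}, Proposition \ref{exist} and Lemma \ref{closure}, we only need to match the levels.

In row (2), the $\sll_2$-module $\g_0\oplus\g_{1/2}\simeq\g^F$ has $m$ even triplets and $4m-2$ odd doublets. By \eqref{level}, the level of $\sll_2$ is $-(mk+1)$. So we take $\ell=mk$.

In rows (1), (8) and (9), an invariant form on $\rr$ is determined by its restriction to $\rr_t$. By \eqref{shift}, it is enough that the forms of $\g$ and $\s$ be proportional on $\rr_t$. This is clear in row (1). In row (8), both equal $\tr a\tr b-\tr ab$ on $\gl_2$. In row (9), it follows from $\osp(4|4)\subset\psl(4|4)$.

In rows (3)--(7), write the two levels as $k^\pm-1$. Then $k^++k^-\neq0$ by \eqref{shift}. The algebras $W^\ell(D(2,1;\alpha))$ have $k^+=-(1+\alpha^{-1})\ell$ and $k^-=-(1+\alpha)\ell$ \cite[Section 8.6]{KW04}, so they realize all pairs with $k^+k^-(k^++k^-)\neq0$. The numbers $k^\pm$ are affine functions of $k$. Their slopes are nonzero in row (7). They are proportional to $(m+1,-m)$ in rows (3) and (4), to $(m+2,-m)$ in row (5), and to $(2-m,m)$ in row (6). In row (6) with $m=2$, formula \eqref{level} gives $k^+=2$, or $k^+=1$ with the extra line. Hence $k^+k^-$ vanishes for at most two values of $k$.
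\end{proof}

\subsection{Corollaries}
We use the notions of $N=3$, small $N=4$ and big $N=4$ VOAs from \cite{LSS}.

\begin{corollary}\label{small}
Let $m\geq1$ and $k\neq0$, and let $f\in\psl(2m|2m)$ be given by $V=R_m\oplus R_{m-1}$. Then $W^k_{N=1}(\psl(2m|2m),f)$ is a small $N=4$ VOA of central charge $-6(mk+1)$. It is not an $N=3$ or big $N=4$ VOA for any choice of conformal vector.
\end{corollary}
\begin{proof}
Since $\g_0^f=0$, this algebra is $W^k(\g,F)$ by \eqref{LSS}, and it contains $W^{mk}(\psl(2|2))$ conformally. As $W_0=\CC$ and $W_{1/2}=0$, no product $A_{(0)}B$ equals the vacuum. So $W$ contains no free fermion, whereas the $N=3$ and big $N=4$ algebras do.
\end{proof}

\begin{corollary}
In rows \textup{(3)--(7)}, the tensor product of $W^k(\g,F)$ with four free fermions and a Heisenberg algebra is a big $N=4$ VOA for all but finitely many $k$.
\end{corollary}
\begin{proof}
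This follows from Theorem \ref{main} and the description of the big $N=4$ algebra in \cite[Section 8.6]{KW04}.
\end{proof}

\section{Two-parameter SUSY vertex operator algebras}

Fix a series. We regard its members $W_m$ as vertex algebras over $K=\CC(\sqrt\kappa)$. Below, $m$ always runs over the indices of the series above some fixed bound, which we enlarge finitely many times.

\begin{theorem}\label{thm:univ}
There is a graded vertex algebra $\cW$ over $K[\nu]$, whose weight spaces are free of finite rank, with the following properties.
\begin{enumerate}[(a)]
\item For all large $m$, $W_m$ is a quotient of $\cW/(\nu-m)\cW$. In any given weight, the quotient map is bijective once $m$ is large enough.
\item $\cW\otimes K(\nu)$ is freely generated, and it has as many generators in each weight as $W_m$ has for large $m$.
\item Over a finite extension of $K(\nu)$, it is a conformal extension of $W^\ell(\s)$ for some $\ell$.
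\end{enumerate}
\end{theorem}

The proof consists of the following steps.
\begin{enumerate}[]
\item (Step 1) Describe $W_m$ by screening operators on a chain whose length grows with $m$.
\item (Step 2) Solve the equations in the interior of the chain by a Miura product.
\item (Step 3) Show that all the equations depend polynomially on $m$.
\item (Step 4) Show that $W_m$ is generated in weights bounded independently of $m$.
\item (Step 5) Define $\cW$ as an algebra of polynomial sequences.
\end{enumerate}
Polynomial dependence on the length of a Miura product is familiar from $\cW_\infty$; see \cite{Pr}. The point here is that no explicit formulas are needed at the ends of the chain.

\subsection{(Step 1)}
In every series, $\g_0$ is a Lie algebra. The SUSY affine vertex algebra $V_{N=1}(\g_0)$ is generated by odd fields $\bar a$ of weight $\frac12$ and their images under an odd derivation $D$ with $D^2=\partial$. We have $[\bar a{}_\lambda\bar b]=\kappa(a|b)$ and $[D\bar a{}_\lambda\bar b]=\overline{[a,b]}$.

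Consider the induced module $V_{N=1}(\g_0)\otimes\g_{-1/2}$. Its generators $\phi_v$, $v\in\g_{-1/2}$, are even, commute with the fields $\bar a$, and satisfy $[D\bar a{}_\lambda\phi_v]=\phi_{[a,v]}$. The screening operator $S$ is the odd derivation into this module which anticommutes with $D$, where
\begin{equation}\label{screen}
S\bar a=\phi_{[a,f]},\qquad\kappa D\phi_v=\sum_i\bar a^i\phi_{[a_i,v]}
\end{equation}
for dual bases $\{a_i\}$, $\{a^i\}$ of $\g_0$. For generic $k$, and so over $K$, the SUSY Miura map identifies $W^k_{N=1}(\g,f)$ with $\ker S$; see \cite{Song} and \cite[Sections 3.4 and 4.3]{LSS}. By \eqref{LSS}, $W_m$ is the commutant of the weight $\frac12$ part of $\ker S$.

Let $\hat\g=\gl(V)$ in type A and $\hat\g=\g$ otherwise, and let $V(i)$ be the eigenspaces of $x$ on $V$. In type A, $\hat\g_0$ is the sum of all $\gl(V(i))$. Otherwise, it is the sum of $\osp(V(0))$ and the $\gl(V(i))$ with $i>0$. We call these summands \emph{sites} and order them by decreasing $i$. The space $\g_{-1/2}$ is a sum of \emph{links} $\Hom(V(i),V(i-\frac12))$ joining neighbouring sites, and $S$ has one component for each link.

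For $|i|\leq\frac{m-1}2$, the spaces $V(i)$ have a common dimension $p$, and $f$ identifies them. We can therefore choose an odd number $q$ of consecutive such sites, with $q$ an affine function of $m$, so that the remaining sites and links, with their forms and components of $f$, do not depend on $m$. We call these $q$ sites the \emph{bulk}. Then
\[
\mathsf A_m:=V_{N=1}(\hat\g_0)=B'\otimes A_1\otimes\dots\otimes A_q\otimes B'',
\]
where $B'$ and $B''$ are fixed and $A_j=V_{N=1}(\gl_p)$ depends only on the parity of $j$. Changing the sign of $\kappa$ in the formulas if necessary, we may assume that the form on the $j$-th bulk site is $(-1)^j\tr$.

In type A, we must pass from $\hat\g$ to $\g$. Let $I$ be the identity matrix. For $\sll(V)$, the algebra $V_{N=1}(\g_0)$ is the commutant of $\bar I$ and $D\bar I$, and $S$ restricts to it.

For $\psl(V)$, let $y$ be the identity of the first site, which is one-dimensional. The elements $I$, $y$ span a central plane in $\hat\g_0$ whose Gram matrix is nondegenerate and independent of $m$. We identify $\g_0$ with its orthogonal complement. Then $\mathsf A_m=\mathcal H\otimes V_{N=1}(\g_0)$, where $\mathcal H$ is the SUSY Heisenberg algebra of the plane. Both $I$ and $y$ act trivially on all links but the first. By \eqref{screen}, the screening operators of $\g$ for these links are restrictions of those of $\hat\g$. For the first link, one composes in addition with the projection of a Fock module of $\mathcal H$ onto its highest weight vector. In each weight, this projection is a polynomial in the modes of $\mathcal H$ that does not depend on $m$.

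\subsection{(Step 2)}
Let $Y_j$ be the $p\times p$ matrix with entries $(-1)^{j+1}\kappa^{-1}\bar e_{ab}\in A_j$. Following \cite{MRS}, and \cite{AM} for the matrix version without supersymmetry, define matrices $u_r$ of weight $\frac r2$ by
\begin{equation}\label{miura}
(D+Y_q)\cdots(D+Y_1)=D^q+\sum_{r=1}^qu_rD^{q-r}.
\end{equation}

\begin{lemma}\label{bulk}
The joint kernel of the screening operators $S_1,\dots,S_{q-1}$ of the bulk links in $A_1\otimes\dots\otimes A_q$ has a basis consisting of the ordered monomials in the entries of $D^iu_r$, for $i\geq0$ and $1\leq r\leq q$.
\end{lemma}
\begin{proof}
Let $\Phi$ be the matrix with entries $(-1)^j\kappa^{-1}\phi_{e_{ab}}$, where $e_{ab}$ are the matrix units of the $j$-th link. Then \eqref{screen} reads
\[
S_jY_j=S_jY_{j+1}=\Phi,\qquad D\Phi=\Phi Y_j-Y_{j+1}\Phi,
\]
and $S_j$ kills the other $Y_i$. Hence $S_j$ kills the coefficients of
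\[
(D+Y_{j+1})(D+Y_j)=D^2+(Y_{j+1}-Y_j)D+(DY_j+Y_{j+1}Y_j),
\]
and so it kills every $u_r$.

The entries of $D^iY_j$ generate a vertex algebra over $\CC[\kappa^{-1}]$ which is a free supercommutative algebra modulo $\kappa^{-1}$. The linear part of $u_r$ is $D^{r-1}$ applied to a combination of $Y_1,\dots,Y_{q-r+1}$, in which $Y_{q-r+1}$ has coefficient $1$. So the linear parts of the entries of all $D^iu_r$ are linearly independent, and therefore so are the ordered monomials.

Finally, the joint kernel is the SUSY W-algebra of $\gl(pR_d)=\sll(pR_d)\oplus\CC$, where $q=2d+1$. By \cite{MRS}, it is freely generated as a SUSY vertex algebra by $p^2$ fields in each of the weights $\frac12,1,\dots,\frac q2$. Comparing graded dimensions finishes the proof.
\end{proof}

\subsection{(Step 3)}
Fix homogeneous bases of $B'$, $B''$, $A_1$, $A_2$ containing the vacuum. A basis vector of $\mathsf A_m$ is specified by a \emph{pattern} $(b',a_1,\dots,a_l,b'')$, where the $a_i$ are non-vacuum basis vectors of $A_1$ or $A_2$, and by positions $j_1<\dots<j_l$ of the matching parities. There are finitely many patterns in each weight.

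A sequence $(w_m)$, with $w_m\in\mathsf A_m$ of fixed weight, is called \emph{polynomial} if the coefficient of each pattern is a polynomial over $K$ in $m,j_1,\dots,j_l$. These sequences form a free $K[\nu]$-module, where $\nu$ acts on $w_m$ by $m$. We use the same definition for the targets of the screening operators of links outside the bulk, after absorbing $A_1$ and $A_q$ into the two end factors. These operators act only on the end factors, so they preserve polynomial sequences.

\begin{lemma}\label{poly}\
\begin{enumerate}[(a)]
\item Polynomial sequences are closed under $D$ and all $n$-th products. They include the entries of each $u_r$.
\item If finitely many polynomial sequences are linearly independent over $K[\nu]$, then their values are linearly independent for all large $m$.
\item Let $\mathcal X$ be a finitely generated module of polynomial sequences, and let $\varphi=(\varphi_m)$ be a sequence of linear maps preserving polynomial sequences. For large $m$, the values of $\ker\varphi|_{\mathcal X}$ span the kernel of $\varphi_m$ on the span of the values of $\mathcal X$.
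\end{enumerate}
\end{lemma}
\begin{proof}
(a) The claim for $D$ is clear. Products of basis vectors are computed site by site. Group the terms of $w_{(n)}w'$ according to the two patterns, the relative order of their positions, and the resulting basis vector at each occupied site. There are finitely many groups. Each contributes a constant times the product of two coefficient polynomials, summed over the positions of the sites which have become the vacuum. Such a position runs over the integers of one parity strictly between two neighbours of given parities. A sum of a polynomial over this range is a polynomial in the neighbours, also when the range is empty. This proves closure under products.

Since $D^2=\partial$, the coefficient of $(D^sY)D^{i-s}$ in the operator $D^i\circ Y$ is a polynomial in $i\geq0$, once $s$ and the parity of $i$ are fixed. Expanding \eqref{miura} now shows that $u_r$ is polynomial.

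(b) The coefficient polynomials have bounded degree in the $j_i$. For large $m$, such a polynomial is determined by its values at the allowed positions. So the values of the sequences are independent exactly when a fixed matrix of full rank over $K[\nu]$ has full rank at $\nu=m$.

(c) Write $\mathcal X=\ker\varphi|_{\mathcal X}\oplus\mathcal X'$, which is possible over a principal ideal domain. Then apply (b) to the image of a basis of $\mathcal X'$.
\end{proof}

\subsection{(Step 4)}

\begin{lemma}\label{gen}
Over $K$, each $W_m$ is generated as a vertex algebra by its elements of weight at most $\frac52$.
\end{lemma}
\begin{proof}
Write $W=W_m$, and let $W'$ be the subalgebra generated by these elements. Suppose that $W'$ contains all weight spaces up to $n-\frac12$, for an integer $n\geq3$. We show that it contains $W_{n+1/2}$ and $W_n$.

In every series, the generators of half-integer weight are the odd ones. The odd part of $\g^F$ is a sum of spaces $\Hom_{\CC[F]}(\CC^i,\CC^j)$ with $|i-j|\leq3$. Each of these is a cyclic $\CC[F]$-module generated in degree $-|i-j|/2$. The restriction $F_{\bar0}\in\g^F_{-1}$ of $F$ to $V_{\bar0}$ acts on it as $\pm F$. Hence $\g^F_{1/2-n}=[F_{\bar0},\g^F_{3/2-n}]$. By (W1), $\sigma$ maps $W'_{n+1/2}$ onto $\g^F_{1/2-n}$. The kernel of $\sigma$ in this weight involves only elements of weight at most $n-\frac12$, because $W_{1/2}=0$. So $W_{n+1/2}\subset W'$.

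Now take $G$ and $\fa$ as in Proposition \ref{key}. The anticommutator
\[
[G_{(1)},G_{(0)}]=2(L-L_\fa)_{(1)}
\]
maps $W_n$ into $W'$, since $W_{n\pm1/2}\subset W'$. By \eqref{shift}, $L_\fa=\frac1{2\kappa}\sum_i:\!J^{a_i}J^{a^i}\!:$ for dual bases of $\fa$. So this operator acts on $W_n/W'_n$ as $2n-\Omega/\kappa$, where $\Omega$ is the Casimir element of $\fa$. The eigenvalues of $\Omega$ lie in $\CC$, so the operator is invertible over $K$. Therefore $W_n=W'_n$.
\end{proof}

\subsection{(Step 5)}
\begin{proof}[Proof of Theorem \ref{thm:univ}]
Let $\cW$ be the span of the polynomial sequences $(w_m)$ with $w_m\in W_m$ for all $m$. It is a vertex algebra over $K[\nu]$ by Lemma \ref{poly}(a), and evaluation gives homomorphisms $\pi_m:\cW/(\nu-m)\cW\to W_m$.

Fix a weight $\Delta$. Let $\mathcal X$ be spanned by the sequences $b'\otimes u\otimes b''$ of weight $\Delta$, where $u$ is an ordered monomial as in Lemma \ref{bulk}. For large $m$, their values span the joint kernel of the bulk screening operators in $(\mathsf A_m)_\Delta$. By (Step 1), the SUSY W-algebra is cut out of this kernel by the remaining screening operators and, in type A, by modes of the fields attached to $I$ and $y$. All these maps preserve polynomial sequences. By Lemma \ref{poly}(c), the weight $\frac12$ part of the SUSY W-algebra is spanned by values of polynomial sequences, after enlarging the lower bound on $m$ once. So commuting with this part is a condition of the same kind.

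Applying Lemma \ref{poly}(c) again, we find that $\pi_m$ is onto in weight $\Delta$ for large $m$. The dimension of $(W_m)_\Delta$ is constant for large $m$, and by Lemma \ref{poly}(b) it bounds the rank of $\cW_\Delta$. Hence $\cW_\Delta$ is free of exactly this rank, and $\pi_m$ is bijective in weight $\Delta$ for large $m$. Together with Lemma \ref{gen}, this proves (a).

In weights at most $\Delta$, the structure constants of $\cW$ are polynomials in $\nu$, and they specialize to those of $W_m$ for large $m$. The rank of a polynomial matrix drops at only finitely many values of $\nu$. So the span of derivatives and normally ordered products has the same codimension in $\cW_\Delta\otimes K(\nu)$ as in $(W_m)_\Delta$. Complements to these spans strongly generate $\cW\otimes K(\nu)$. They generate it freely, because the graded dimensions agree with those of $W_m$. This proves (b). In the same way, Lemma \ref{gen} shows that $\cW\otimes K(\nu)$ is generated in weights at most $\frac52$.

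For (c), we look for a noncritical $\ell$, a value of $\alpha$ if needed, and elements $J^a$, $G_t$, $L$ which are independent modulo derivatives and products and satisfy the $\lambda$-brackets of $W^\ell(\s)$. We also require that $L_{(0)}=\partial$ and that $L_{(1)}$ be the grading operator in weights at most $\frac52$. These are finitely many polynomial equations and inequations over $K[\nu]$. By Theorem \ref{main}, they have solutions at $\nu=m$ for all large $m$. By Chevalley's theorem, they have a solution over a finite extension of $K(\nu)$. The conditions on $L$ hold on generators, so $L$ is a conformal vector.
\end{proof}

The generating types in Theorem \ref{main2} are read off from $\g^F$ for large $m$. Row (4) gives the type $W\big(1^6,2^2,3^6,4^2,\dots;(\frac32)^4,(\frac52)^4,\dots\big)$. After adjoining four free fermions and a Heisenberg field, this is the type predicted in \cite[Section 7.2]{LSS}.

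\begin{remark}
Both parameters are essential. In the small $N=4$ series, the central charge is $-6(\nu\kappa+1)$. The center of the weight $1$ Lie algebra is one-dimensional, and it acts in weight $\frac32$ with eigenvalues proportional to $\pm(\nu+1)$ and $\pm(\nu-1)$. So $c$ and $\nu^2$ are algebraically independent invariants. In each of the other series, the weight $1$ Lie algebra has simple ideals acting on two consecutive spaces $N_j$ and $N_{j+1}$. By \eqref{level}, their levels are affine in $\kappa$, with slopes that are fixed nonzero multiples of $j$ and $j+1$. These levels are algebraically independent as well.
\end{remark}

\end{document}
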